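\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Graphs of girth 4]{Finite 2-arc-transitive graphs and 3-geodesic-transitive graphs of girth 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite connected $3$-geodesic-transitive graphs of girth $4$, apart from finitely many graphs of small valency. They arise from $2$-transitive symmetric designs, dual polar spaces, two bilinear maps and a few families of binary codes. Up to finitely many exceptions, this solves the girth $4$ case of a problem of Jin and Praeger, both for the basic graphs and for their covers. The first step is a classification of the $2$-arc-transitive graphs of girth $4$ and large valency whose local action is almost simple. Such a graph is complete bipartite, the incidence graph of a symmetric design, a dual polar graph $D_n(q)$, or the coset graph of a binary linear code. For large valency this completes work of Cameron and Praeger.
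\end{abstract}

\maketitle

\noindent{\bf Keywords:} $2$-arc-transitive graph, $3$-geodesic-transitive graph, rectagraph, coset graph.

\noindent{\bf Math. Subj. Class.:} 05E18; 20B25

\section{Introduction}

An \emph{$s$-arc} of a graph $\Gamma$ is a walk $(v_0,\ldots,v_s)$ without backtracking. It is an \emph{$s$-geodesic} if $v_0$ and $v_s$ are at distance $s$. Let $G\leq\Aut(\Gamma)$. We call $\Gamma$ \emph{$(G,s)$-arc-transitive} if $G$ is transitive on the $i$-arcs for all $i\leq s$. We call it \emph{$(G,s)$-geodesic-transitive} if its diameter is at least $s$ and $G$ is transitive on the $i$-geodesics for all $i\leq s$. In a triangle-free graph every $2$-arc is a geodesic, and in a graph of girth at least $6$ so is every $3$-arc. Thus, among $2$-arc-transitive graphs, $3$-geodesic-transitivity is a new condition when the girth is $4$ or $5$.

The $3$-geodesic-transitive graphs of valency $4$ and $5$ were studied in \cite{Jin15,Jin18}. For arbitrary valency, Jin and Praeger \cite{JP} proved a reduction theorem for normal quotients in girth $4$ and $5$. They classified the $2$-arc-transitive strongly regular graphs, and determined most of the graphs having a normal quotient of diameter at most $2$. They then asked for the examples in which $G$ is quasiprimitive or bi-quasiprimitive, and for their covers \cite[Problem 1.4]{JP}. Reductions for larger $s$ are given in \cite{Huang}, and the known distance-transitive graphs are tested for geodesic-transitivity in \cite{Hua}.

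Behind the girth $4$ case lies the older problem of describing the $2$-arc-transitive graphs of girth $4$. Here the \emph{local action}, that is, the group induced by $G_u$ on the neighbourhood $\Gamma(u)$, is $2$-transitive, and so it is affine or almost simple. Let $c_2$ be the number of common neighbours of two vertices at distance $2$. In the almost simple case, Cameron and Praeger treated unfaithful projective local actions \cite{CP82}, and showed that a faithful local action with $c_2>6$ leads to a symmetric design \cite{CP83}. This leaves $c_2\leq6$, and above all the \emph{rectagraphs}, for which $c_2=2$. A rectagraph with $a_2=0$ and $c_3=3$ is covered by a cube \cite[Section 4.3B]{BCN}. Under these two hypotheses the locally $4$-homogeneous rectagraphs were classified in \cite{BDFP}, extending a result of Cameron. Bipartite rectagraphs have also been studied as flag-transitive semibiplanes; see \cite{BP} and its references.

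Our first theorem makes no assumption on the parameters. The graphs that appear in it are described in Section 2.

\begin{theo}\label{thm1}
There is a constant $k_0$ with the following property. Let $\Gamma$ be a finite connected $(G,2)$-arc-transitive graph of girth $4$ and valency $k\geq k_0$, with almost simple local action. Then one of the following holds.
\begin{itemize}
\item[(1)] $\Gamma$ is $\K_{k,k}$ or the incidence graph of a $2$-transitive symmetric design.
\item[(2)] $\Gamma$ is a dual polar graph $D_n(q)$.
\item[(3)] $\Gamma$ is the coset graph $\Gamma(C)$ of a binary linear code $C$ of length $k$ with no non-zero word of weight less than $5$, and the stabiliser of the zero coset acts by permuting coordinates.
\end{itemize}
\end{theo}

Conversely, every such code with a $2$-transitive group gives a $2$-arc-transitive graph of girth $4$. The Gewirtz and Higman--Sims graphs show that some lower bound on $k$ is needed.

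Our second theorem allows any local action.

\begin{theo}\label{thm2}
There is a constant $k_0$ such that a finite connected graph of girth $4$ and valency at least $k_0$ is $3$-geodesic-transitive if and only if it appears in Table \ref{tab}. In particular, only finitely many finite connected $3$-geodesic-transitive graphs of girth $4$ are missing from the table.
\end{theo}

\begin{table}[h]
\caption{The graphs of Theorem \ref{thm2}; here $[n]=(q^n-1)/(q-1)$}\label{tab}
\small
\begin{tabular}{rlll}
\hline
 & $\Gamma$ & Valency & $c_2$\\
\hline\hline
1 & $\K_{k+1,k+1}-(k+1)\K_2$ & $k$ & $k-1$\\
2 & incidence graph of $PG(n,q)$, $n\geq3$ & $[n]$ & $[n-1]$\\
3 & non-incidence graph of $PG(n,q)$, $n\geq2$ & $q^n$ & $q^n-q^{n-1}$\\
4 & incidence graph of a symplectic design & $2^{m-1}(2^m\pm1)$ & $2^{m-1}(2^{m-1}\pm1)$\\
5 & $D_n(q)$, $n\geq4$ & $[n]$ & $q+1$\\
6 & $\Gamma(\beta)$, $\beta$ the dot product on $\F_q^n$, $n\geq2$ & $q^n$ & $q^{n-1}$\\
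7 & $\Gamma(\beta)$, $\beta$ the wedge product on $\F_q^n$, $n,q\geq3$ & $q^n$ & $q$\\
8 & $k$-cube, folded $k$-cube & $k$ & $2$\\
9 & $\Gamma(RM(r,n))$, $1\leq r\leq n-3$ & $2^n$ & $2$\\
10 & $\Gamma(\mathcal L_n)$, $\Gamma(\mathcal H_n)$, $n\geq4$ & $(4^n-1)/3$ & $2$\\
\hline
\end{tabular}
\end{table}

Theorem \ref{thm2} has no hypothesis on the normal subgroups of $G$. So for girth $4$ it answers both parts of \cite[Problem 1.4]{JP}, up to finitely many graphs. The next statement is read off from the table.

\begin{corol}
With finitely many exceptions, a finite connected non-bipartite $3$-geodesic-transitive graph of girth $4$ is a folded cube of odd valency, a Hermitian forms graph $\Gamma(\mathcal H_n)$ over $\F_4$, or its cover $\Gamma(\mathcal L_n)$.
\end{corol}

The proofs depend on the classification of the finite simple groups, and use no computer calculations beyond those in the results quoted. We have not estimated $k_0$, and we do not treat girth $5$. The following therefore remains.

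\begin{prob}
(1) List the exceptions of small valency in Theorems \ref{thm1} and \ref{thm2}.
(2) Describe the $2$-arc-transitive graphs of girth $4$ with affine local action.
\end{prob}

Section 2 contains notation, the examples and the results we quote. In Section 3 we construct a parallel transport along the edges, and show that it is trivial around quadrangles unless the local action is a Lie type group of rank one. Section 4 deals with those groups and finishes the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section 5.

\section{Preliminaries}

\subsection{Graph theoretic notions}

From now on $\Gamma$ is a finite connected $(G,2)$-arc-transitive graph of girth $4$ and valency $k$. Except in Lemma \ref{basic}(1), we assume that $k$ exceeds a suitable absolute constant. The symbols $O$ and $o$ refer to $k\to\infty$.

Let $\Gamma_i(u)$ be the set of vertices at distance $i$ from $u$, and let $k_i=|\Gamma_i(u)|$ for $i\geq1$. A vertex of $\Gamma_i(u)$ has $c_i$, $a_i$, $b_i$ neighbours in $\Gamma_{i-1}(u)$, $\Gamma_i(u)$, $\Gamma_{i+1}(u)$, whenever these numbers are constant. We write $c=c_2\geq2$ and $b=b_2$. The local action at $u$ is denoted by $L$, and its kernel by $K_u$.

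The \emph{trace} of $w\in\Gamma_2(u)$ is $B(u,w)=\Gamma(u)\cap\Gamma(w)$. Counted with multiplicity there are $k_2=k(k-1)/c$ traces, and each point of $\Gamma(u)$ lies in $k-1$ of them. Adjacent vertices have disjoint traces. For a $2$-arc $(u,v,w)$ we put
\[
B=B(u,w),\qquad P=G_{uw},\qquad Q=G_{uvw}.
\]
Then $P$ is transitive on $B$ with point stabiliser $Q$, and $|G_{uv}:Q|=k-1$. Since $K_v\leq Q$, the group $K_v$ preserves every trace in $\Gamma(u)$ that contains $v$. If $K_v\neq1$ then, by connectivity, $K_v$ acts non-trivially on $\Gamma(u)$. Finally, $\Gamma$ is $(G,3)$-geodesic-transitive if and only if $b>0$ and $Q$ is transitive on the $b$-set $\Gamma(u)\cap\Gamma_3(w)$.

\subsection{The graphs occurring in Theorem \ref{thm2}}\label{examples}

Lines 2 and 3 of Table \ref{tab} refer to the points and hyperplanes of $PG(n,q)$. The \emph{symplectic designs} are the two complementary symmetric designs on $2^{2m}$ points admitting $2^{2m}:Sp(2m,2)$; see \cite{Kantor}. The vertices of $D_n(q)$ are the maximal totally singular subspaces of a hyperbolic quadratic space of dimension $2n$ over $\F_q$. Two of them are adjacent when they meet in dimension $n-1$.

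Let $\beta:V\times V'\to W$ be a bi-additive map. The graph $\Gamma(\beta)$ is bipartite with parts $V\times W$ and $V'\times W$, and $(x,a)$ is adjacent to $(y,a')$ when $a+a'=\beta(x,y)$. In line 6 we have $W=\F_q$, which gives a well-known antipodal cover of $\K_{k,k}$. In line 7 we have $W=\Lambda^2\F_q^n$.

In lines 1--7 the natural group is $2$-arc-transitive. The set $\Gamma(u)\cap\Gamma_3(w)$ is a point in line 1, a hyperplane in line 3, the complement of a hyperplane in lines 2 and 6, and the complement of a line in lines 5 and 7. In line 4 it is one of the two non-trivial orbits of a two-point stabiliser of $Sp(2m,2)$. In each case it is a $Q$-orbit. (In line 6 the group includes scalar multiplications on each of the two factors.)

Let $C\leq\F_2^\Omega$ be a linear code. The \emph{coset graph} $\Gamma(C)$ has vertex set $\F_2^\Omega/C$, and two cosets are adjacent when they differ by a unit vector $e_x$. Suppose that $C$ has no non-zero word of weight less than $5$. Then the $3$-geodesics starting at $0$ correspond to the ordered triples of distinct points of $\Omega$ that lie in no codeword of weight $5$. The zero code, the repetition code and the Reed--Muller codes $RM(r,n)$ admit $3$-transitive groups. They give lines 8 and 9.

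Now let $\Omega$ be the point set of $PG(n-1,4)$, where $n\geq4$, and let $\mathcal L_n$ be the binary code spanned by the lines. Let $\mathcal H_n\geq\mathcal L_n$ be the kernel of the linear map sending $e_{\langle x\rangle}$ to the Hermitian matrix $x\bar x^{T}$. Thus $\Gamma(\mathcal H_n)$ is the Hermitian forms graph, which has $a_1=0$, $c_2=2$ and $a_2=3$ \cite[Section 9.5C]{BCN}. So both codes have minimum weight $5$, and their words of weight $5$ are the lines. As $PGL(n,4)$ is transitive on ordered non-collinear triples, both graphs are $3$-geodesic-transitive. This proves the ``if'' part of Theorem \ref{thm2}.

By the submodule lattice found by Bardoe and Sin \cite{BS}, $\F_2^\Omega/\mathcal L_n$ is a non-split extension of two irreducible $PGL(n,4)$-modules: a submodule of dimension $2\binom n3$ and a quotient of dimension $n^2$. Both remain irreducible for $PSL(n,4)$, which has odd index. Hence $\mathcal L_n$ and $\mathcal H_n$ are the only proper $PSL(n,4)$-invariant codes containing the lines.

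\subsection{Some results}

By the classification of the $2$-transitive groups \cite[Sections 7.3 and 7.4]{Cam}, and as $k$ is large, one of the following holds.
\begin{itemize}
\item $L$ is almost simple. Its socle $S$ is $A_k$, $PSL(n,q)$ with $n\geq3$, $Sp(2m,2)$, or one of the \emph{rank one} groups $PSL(2,q)$, $PSU(3,q)$, $Sz(q)$, $Ree(q)$, in a natural action.
\item $L=V:L_0$ is affine, with $|V|=k=p^d$. Either $L_0\leq\Gamma L(1,k)$, or $L_0\leq\Gamma L(n,q)$ has a normal subgroup $SL(n,q)$ ($n\geq3$), $Sp(n,q)$ ($n\geq2$) or $G_2(q)$ ($n=6$, $q$ even).
\end{itemize}
We always write $q=p^f$ with $p$ prime.

\begin{propo}\label{known}
The following hold.
\begin{itemize}
\item[(1)] {\rm\cite{Weiss}} For an edge $\{u,v\}$ we have $K_u\cap K_v=1$, unless $L$ has socle $PSL(n,q)$ with $n\geq2$.
\item[(2)] {\rm(\cite{CP82}; see \cite[Chapter 9]{Iv})} If $S=PSL(n,q)$ with $n\geq3$ and $K_u\neq1$, then $\Gamma$ is $\K_{k,k}$, the incidence graph of $PG(n,q)$, or $D_n(q)$.
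\item[(3)] {\rm\cite{CP83}} If $L$ is almost simple, $K_u=1$ and $6<c<k$, then $\Gamma$ is the incidence graph of a symmetric design.
\item[(4)] {\rm\cite[Theorem 1.2]{JP}} A $2$-arc-transitive strongly regular graph of girth $4$ is complete bipartite, or is the folded $5$-cube, the Gewirtz graph, the $M_{22}$-graph or the Higman--Sims graph. The last four have valencies $5,10,16,22$.
\item[(5)] {\rm(\cite{GLP}; see the proof of \cite[Lemma 5.1]{JP})} An antipodal distance-transitive graph of diameter $3$ and girth $4$ is as in line $1$ of Table \ref{tab}.
\end{itemize}
\end{propo}

The counting arguments in the next lemma are standard.

\begin{lemma}\label{basic}
{\rm(1)} $|V(\Gamma)|\leq2^k$.

{\rm(2)} If $c>k/2$, then $\Gamma$ is bipartite of diameter at most $3$.

{\rm(3)} If $\Gamma$ is bipartite of diameter $3$, then it is the incidence graph of a $2$-transitive symmetric design, and it appears in lines $1$--$4$ of Table \ref{tab}.
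\end{lemma}

\begin{proof}
(1) Let $x\in\Gamma_i(u)$ and $y\in\Gamma(x)\cap\Gamma_{i-1}(u)$. Each neighbour $z$ of $y$ in $\Gamma_{i-2}(u)$ is adjacent to $c-1$ further vertices of $\Gamma(x)\cap\Gamma_{i-1}(u)$. Each of these is adjacent to at most $c-1$ such $z$. By induction, $x$ has at least $i$ neighbours in $\Gamma_{i-1}(u)$. Hence $k_i\leq\binom ki$.

(2) Any two traces meet, so the ends of every walk of even length are at distance $0$ or $2$.

(3) The first assertion is clear. The second follows from Kantor's classification \cite{Kantor}, in which the remaining designs have $11$ or $176$ points.
\end{proof}

\begin{lemma}\label{rep}
Let $T$ be a simple group of Lie type. In its defining characteristic, $T$ has a faithful projective representation of degree $O(\sqrt{\log|T|})$, and $\Aut(T)$ has a faithful linear representation of degree $O(\log^2|T|)$.
\end{lemma}

\begin{proof}
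Take the natural module if $T$ is classical, and the adjoint module otherwise. For the second claim, let $T$ act by conjugation on the endomorphisms of this module, induce to $\Aut(T)$, and use $|\Out(T)|=O(\log|T|)$.
\end{proof}

\section{Parallel transport}

In Sections 3 and 4 the group $L$ is almost simple with socle $S$, and maps are written on the left. We regard $L$ as a group on a $k$-set $\Omega$, and put $A=N_{\Sym(\Omega)}(S)$. This group is almost simple with socle $S$.

We use the following facts when $S$ has rank one. We have $S_x=U:H$, where $U=O_p(L_x)$ is regular on $\Omega\setminus\{x\}$ and $H=S_{xy}$ is cyclic. The group $A_{xy}$ acts faithfully as $\Gamma L(1,r)$ on $U/\Phi(U)\cong\F_r$. Here $r=q^2$ for $PSU(3,q)$ and $r=q$ otherwise, and $H$ has index at most $3$ in $\F_r^*$. The factors of the lower central series of $U$ are irreducible and pairwise non-isomorphic $\F_pH$-modules. The group $H$ induces a group of order at least $(q-1)/3$ on $Z(U)$. Finally, $S$ has no non-trivial action on fewer than $k$ points.

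\begin{lemma}\label{unfaithful}
If $K_u\neq1$, then part $(1)$ or $(2)$ of Theorem \ref{thm1} holds.
\end{lemma}

\begin{proof}
By Proposition \ref{known}(2), we may assume that $c<k$ and that $S$ is not $PSL(n,q)$ with $n\geq3$. The group $\bar K$ induced by $K_v$ on $\Gamma(u)$ is a non-trivial normal subgroup of $L_v$. It preserves $B$, so it is intransitive on $\Gamma(u)\setminus\{v\}$. This excludes $A_k$ and $Sp(2m,2)$, and so $S$ has rank one.

If $\bar K\not\leq U$, then $[\bar K,U]$ covers $U/\Phi(U)$, so that $U\leq\bar K$. This is impossible. Thus $Z(U)\leq\bar K<U$, and $S\neq PSL(2,q)$. By Proposition \ref{known}(1), $K_v\cong\bar K$ has order less than $k$. So the socle of $G_v/K_v$ acts trivially on $Z(K_v)$, and $G_{uv}$ induces on $Z(\bar K)$ a group of order at most $|\Out(S)|=O(\log q)$. This contradicts the action of $H$ on $Z(U)$.
\end{proof}

For the rest of Sections 3 and 4 we assume that $K_u=1$.

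\begin{lemma}\label{aut}
Every automorphism of $L_x$ is induced by a unique element of $A_x$.
\end{lemma}

\begin{proof}
In every case $C_{A_x}(S_x)=1$, which gives uniqueness. Existence is well known if $L_x$ is $A_{k-1}$, $S_{k-1}$ or $O^\pm(2m,2)$. Let $\alpha\in\Aut(L_x)$.

Suppose that $S=PSL(n,q)$ with $n\geq3$. Then $A_x=U:\Gamma L(n-1,q)$, where $U=O_p(L_x)\cong\F_q^{n-1}$. The map induced by $\alpha$ on $U$ normalises $SL(n-1,q)$, so it is semilinear. After adjusting by an element of $A_x$, we may assume that $\alpha$ is trivial on $U$, and hence on $L_x/U$. Now $H^1(L_x/U,U)=0$. For $n\geq4$ this holds because $H^1(SL(n-1,q),U)=0$, and for $n=3$ because $L_x/U$ contains non-trivial scalars. So $\alpha$ is inner.

Suppose that $S$ has rank one. The $2f$-th powers in $L_x/U$ generate a characteristic subgroup of index $O(\log r)$ in $\F_r^*$, and this subgroup spans $\F_r$. So $\alpha$ is semilinear on $U/\Phi(U)$. We may therefore assume that $\alpha$ is trivial on $U/\Phi(U)$, and hence on $L_x/U$. By the Schur--Zassenhaus theorem we may also assume that $\alpha$ centralises $H$. There is no non-zero $H$-homomorphism from $U/\Phi(U)$ to a later factor of the lower central series, so $\alpha$ centralises $U$. Thus $\alpha$ is trivial on the normal subgroup $S_x$, whose centraliser is trivial. Hence $\alpha=1$.
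\end{proof}

Let $\{u,v\}$ be an edge. Take an element of $G$ interchanging $u$ and $v$, and correct the resulting bijection $\Gamma(u)\to\Gamma(v)$ using Lemma \ref{aut}. We obtain a unique bijection
\[
\tau_{uv}:\Gamma(u)\to\Gamma(v)
\]
that commutes with $G_{uv}$ and carries the socle of $G_u$ to the socle of $G_v$. It maps $v$ to $u$. By uniqueness $\tau_{vu}=\tau_{uv}^{-1}$, and the family of these maps is $G$-invariant.

A \emph{frame} at a vertex $v$ is a bijection $\phi:\Omega\to\Gamma(v)$ carrying $S$ to the socle of $G_v$. The group $G$ acts on frames from the left. For $a\in A$ and $x\in\Omega$ we put
\[
\phi a=\phi\circ a,\qquad \phi t_x=\tau_{v,\phi(x)}\circ\phi .
\]
These operations commute with $G$, and satisfy $t_x^2=1$ and $at_x=t_{ax}a$. For each $a\in S$ there is $g\in G_v$ with $g\phi=\phi a$.

A word $\omega=(x_1,\ldots,x_m)$ over $\Omega$ describes a walk from $v$. Its end $e(\phi,\omega)$ is the vertex at which $\phi t_{x_1}\cdots t_{x_m}$ is based. Note that $e(\phi a,\omega)=e(\phi,a\omega)$. If the walk is closed, then $\phi t_{x_1}\cdots t_{x_m}=\phi h$ for a unique $h\in A$, the \emph{holonomy} of the walk. If we identify $\Omega$ with $\Gamma(v)$ by $\phi$, then $h$ commutes with every element of $G_v$ that fixes the walk pointwise.

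\begin{lemma}\label{flat}
If the $t_x$ commute, then $\Gamma\cong\Gamma(C)$ for an $L$-invariant linear code $C$, and $G_u$ acts by permuting coordinates.
\end{lemma}

\begin{proof}
The group $\F_2^\Omega$ acts on frames, with $e_x$ acting as $t_x$. Let $\phi$ be a frame at $u$ that identifies $G_u$ with $L$. Let $\mathcal O$ be its orbit and $C$ its stabiliser. The stabiliser $A_{\mathcal O}$ of $\mathcal O$ in $A$ is semiregular on $\mathcal O$, so it is a $2$-group. For $a\in L$ we have $\phi a=g\phi$ with $g\in G_u$, and it follows that $a$ normalises $A_{\mathcal O}$ and preserves $C$. A $2$-subgroup of $A$ normalised by $S$ is trivial. Hence $\mathcal O$ contains exactly one frame at each vertex, and this identifies $V(\Gamma)$ with $\F_2^\Omega/C$.
\end{proof}

\begin{lemma}\label{rect}
Suppose that $c\leq6$. Then $c=2$, and $e(\phi,(x,y))=e(\phi,(y,x))$ for all $\phi,x,y$. If $S$ does not have rank one, then the $t_x$ commute.
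\end{lemma}

\begin{proof}
Identify $\Omega$ with $\Gamma(u)$ by $\phi$, and consider the $2$-arc $(u,x,w)$ with $w=e(\phi,(x,y))$. Then $Q=L_{xy}$, and $B$ is a union of $Q$-orbits containing $x$.

Suppose first that $S$ is not $PSL(n,q)$ with $n\geq3$. All $Q$-orbits other than $\{x\}$ and $\{y\}$ have length greater than $6$, so $B=\{x,y\}$. This gives the first assertion. It follows that $(x,y,x,y)$ describes a quadrangle, whose holonomy fixes $x,y$ and centralises $S_{xy}$. For $A_k$, and for $Sp(2m,2)$, where $S_{xy}=2^{2m-2}:O^\pm(2m-2,2)$, such an element is trivial.

Now let $S=PSL(n,q)$ with $n\geq3$, and let $\ell$ be the line through $x,y$. Then $B$ is $\{x,y\}$, $\ell\setminus\{y\}$ or $\ell$. For $z\in\ell$, let $E_z\leq Q$ be the group of elations with centre $z$ whose axis contains $\ell$. Choose $s\in G_x$ interchanging $u$ and $w$. It normalises $P$ and $Q$. It acts on $Q$ in the same way as the collineation $\tau_{ux}^{-1}s\tau_{ux}$, which interchanges $x$ and $y$. So $s$ interchanges $E_x$ and $E_y$. If $B=\ell\setminus\{y\}$, then $P$ normalises $E_y$, and hence also $E_x$. Then $P$ fixes $x$, which is false.

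The pointwise stabiliser of $\ell$ in $S$ fixes every quadrangle through $(u,x,w)$. Its centraliser in $A$ is trivial: it lies in the self-centralising group $E_xE_y$, on which the Levi factor has no non-trivial fixed element. So all quadrangles have trivial holonomy. It remains to exclude $B=\ell$.

In that case the words of length $2$ ending at $w$ are the words $(z,\pi z)$ with $z\in\ell$. Here $\pi$ is a fixed-point-free permutation of $\ell$ that commutes with $P$, and $\pi x=y$.

If $q=2$, then $\pi y=x+y$. So $t_yt_xt_y=t_{x+y}$ for all $x\neq y$. Conjugating this relation by $t_z$ with $z\notin\ell$ gives $t_{x+y}=t_{x+y+z}$, which is absurd.

If $q>2$, then $Q$ fixes only $x$ and $y$, so $\pi y=x$. Thus $\pi$ is an involution, $q$ is odd, and the $t_z$ commute. The code $C$ of Lemma \ref{flat} contains a word with support $\{x,y,z,\pi z\}\subseteq\ell$. Sum its images under a group of $q$ elations that is regular on $\ell\setminus\{x\}$. The result is the characteristic vector $\one_\ell$. So $C$ contains all lines. The $q+1$ lines through a point $z$ of a plane $\Pi$ sum to $\one_\Pi+e_z$. Varying $z$, we find a word of weight $2$ in $C$, a contradiction.
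\end{proof}

\section{Rank one groups and the proof of Theorem \ref{thm1}}

In this section $S$ has rank one and the conclusion of Lemma \ref{rect} holds. Let $\mu(\phi;x,y)$ be the holonomy of $(x,y,x,y)$. It fixes $x,y$ and centralises $S_{xy}$, so it lies in the subgroup $\F_r^*$ of $A_{xy}$. The definitions give, for $g\in G$ and $a\in A$,
\begin{equation}\label{mu}
\begin{gathered}
\mu(g\phi;x,y)=\mu(\phi;x,y),\qquad \mu(\phi a;x,y)=a^{-1}\mu(\phi;ax,ay)a,\\
\mu(\phi;y,x)=\mu(\phi t_x;x,y)=\mu(\phi;x,y)^{-1}.
\end{gathered}
\end{equation}
With $\mu=\mu(\phi;x,y)$ we have $\phi t_xt_y=\phi t_yt_x\mu$. Therefore
\begin{equation}\label{move}
e(\phi,(x,y,z_1,\ldots,z_m))=e(\phi,(y,x,\mu z_1,\ldots,\mu z_m)).
\end{equation}
We shall prove that $\mu=1$. For $g\in PGL(2,q)$ put $j(g)=\tr(g)^2/\det(g)$.

\begin{lemma}\label{dickson}
Let $\iota,\iota',\iota''\in PGL(2,q)$ be involutions with linearly independent matrices. Suppose that $\iota\iota'$ and $\iota\iota''$ have order greater than $5$, and that $j(\iota\iota')$ lies in no proper subfield of $\F_q$. Then $\langle\iota,\iota',\iota''\rangle\geq PSL(2,q)$.
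\end{lemma}

\begin{proof}
The group is not $A_4$, $S_4$ or $A_5$, and it lies in no subfield subgroup. By Dickson's list \cite[II.8.27]{Hup}, it suffices to show that it preserves no point and no pair of points of $PG(1,q^2)$. If it fixes a point, the three matrices are simultaneously triangular of trace zero. If it preserves a pair, then all three involutions interchange the two points, because an involution fixing both would commute with the other two. So the matrices are simultaneously antidiagonal. In both cases they are dependent.
\end{proof}

\begin{lemma}\label{line}
Let $S=PSL(2,q)$ and $\ell=\Omega$, or let $S=PSU(3,q)$ and let $\ell$ be a block of the unital. If $x,y\in\ell$, then $\mu(\phi;x,y)$ fixes $\ell$ pointwise.
\end{lemma}

\begin{proof}
Identify $\ell$ with $\F_q\cup\{\infty\}$. Then $\mu(\phi;x,y)$ acts on $\ell$ as a M\"obius transformation fixing $x$ and $y$. By \eqref{mu}, its multiplier at $y$ does not depend on $x,y\in\ell$. We call it the \emph{curvature} of $\phi$. It is inverted by each $t_x$ with $x\in\ell$, and is unchanged by elements of $A_\ell$ acting on $\ell$ within $PGL(2,q)$. Suppose that some frame has curvature $\lambda\neq1$.

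For words over $\ell$, write $\omega\approx\omega'$ if $e(\phi,\omega)=e(\phi,\omega')$ for all frames $\phi$ of curvature $\lambda$. This equivalence relation is $PGL(2,q)$-invariant. So
\[
\Theta(\omega)=\{g\in PGL(2,q): g\omega\approx\omega\}
\]
is a group that depends only on the class of $\omega$.

It suffices to find two words, differing only in the last letter, for which $\Theta$ contains $PSL(2,q)$. Indeed, their ends are then at distance $2$ and are both fixed by a subgroup $PSL(2,q)$ or $SL(2,q)$ of $G$. This is impossible, since $P$ has the soluble group $L_{xy}$ as a subgroup of index $2$.

Let $x,y,z\in\F_q$ be distinct. Applying \eqref{move} in positions $3$ and $1$ gives
\[
(\infty,x,y,z)\approx(\infty,x,z,y)\approx\bigl(x,\infty,x+\lambda(z-x),x+\lambda(y-x)\bigr).
\]
Hence $\Theta(\infty,x,y,z)$ contains the involution
\[
\zeta\mapsto x+\frac{\kappa}{\zeta-x},\quad\text{with matrix }\begin{pmatrix}x&\kappa-x^2\\1&-x\end{pmatrix},\quad\text{where }\kappa=\lambda(y-x)(z-x).
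\]
Applying \eqref{move} in position $2$ gives
\[
(\infty,x,y,z)\approx(\infty,y,x,z'),\quad\text{where }\frac{z'-x}{z'-y}=\lambda\,\frac{z-x}{z-y}.
\]
Put $\delta=1-\lambda$, and let $\omega_s=(\infty,0,1,s)$ for $s\notin\{0,1,\delta,\delta^{-1}\}$. Each of $0,1,s$ can be brought into the second position. So $\Theta(\omega_s)$ contains involutions $\iota_0,\iota_1,\iota_s$ of the above form, with $x=0,1,s$ and
\[
\kappa_0=\lambda s,\qquad \kappa_1=\frac{\lambda(1-s)}{1-\delta s},\qquad \kappa_s=\frac{\lambda s^2(1-s)}{\delta-s}.
\]

\medskip\noindent\textit{Case 1. $(p,\lambda)\neq(3,-1)$.}
We have $j(\iota_0\iota_1)=(\kappa_0+\kappa_1-1)^2/(\kappa_0\kappa_1)$. This is a rational function of $s$ of bounded degree. It has a pole at $0$, since $\lambda\neq1$. Also $j(\iota_0\iota_s)$ is the same function evaluated at $s^{-1}$. So the conditions on orders and subfields in Lemma \ref{dickson} hold for all but $O(\sqrt q)$ values of $s$. The determinant with rows $(1,x,x^2-\kappa_x)$, for $x=0,1,s$, equals
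\[
s(s-1)\Bigl(\delta-\frac{\lambda}{1-\delta s}+\frac{\lambda s}{\delta-s}\Bigr).
\]
Here $\delta\neq0,1$. If $\delta\neq-1$, the last factor has a pole at $s=\delta$. If $\delta=-1$, then $\lambda=2$ and the last factor is $-3$, which is non-zero in the present case. So the three matrices are independent for all but boundedly many $s$. Thus $\Theta(\omega_s)\geq PSL(2,q)$ for at least two values of $s$, as required.

\medskip\noindent\textit{Case 2. $p=3$ and $\lambda=-1$.}
Let $s^2\neq-1$. The points $z_1=s/(1+s)$ and $z_2=-(1+s)$ are distinct, and both $\iota_0$ and $\iota_1$ interchange them. In the coordinate $(\zeta-z_1)/(\zeta-z_2)$, the product $\iota_0\iota_1$ is multiplication by $\rho(s)=s(1-s)/(1+s)$. By Weil's bound, $|\sum_s\chi(\rho(s))|\leq2\sqrt q$ for every non-trivial multiplicative character $\chi$. The usual character sum for primitive elements then shows that $\rho(s)$ generates $\F_q^*$ for $q^{1-o(1)}$ values of $s$.

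For such $s$, the group $\Theta(\omega_s)$ contains every involution interchanging $z_1$ and $z_2$. In particular it contains $\eta:\zeta\mapsto z_1+z_2-\zeta$, which fixes the first letter $\infty$. Since $t_\infty$ permutes the frames of curvature $-1$, we may cancel that letter. Thus $\eta\in\Theta(0,1,s)$.

The map $\zeta\mapsto(1-s)\zeta/(\zeta-s)$ sends $(0,1,s)$ to $(0,1,\infty)$. It sends the fixed points $\infty$ and $(s-1)^2/(1+s)$ of $\eta$ to $y$ and $y^3$, where $y=1-s$. Hence $\Theta(0,1,\infty)$ contains
\[
\eta_y=\begin{pmatrix}y+y^3&y^4\\-1&-y-y^3\end{pmatrix}
\]
for $q^{1-o(1)}$ values of $y$. Fix one such value $y_0$. The function $j(\eta_{y_0}\eta_y)$ of $y$ has bounded degree and a pole at $0$. Moreover, a $2$-space of matrices contains at most four of the $\eta_y$. So we can choose two further values for which Lemma \ref{dickson} applies, and $\Theta(0,1,\infty)\geq PSL(2,q)$. As $PGL(2,q)$ is $3$-transitive, the same holds for every word of three distinct letters. This gives the required two words.
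\end{proof}

\begin{lemma}\label{rankone}
The $t_x$ commute.
\end{lemma}

\begin{proof}
Suppose that $\mu=\mu(\phi;x,y)\neq1$. By \eqref{mu} this then holds for all $\phi,x,y$. By Lemma \ref{line}, $S\neq PSL(2,q)$. We claim that $\mu^2=1$.

If $S=PSU(3,q)$, then $\mu$ fixes the block $\ell$ through $x,y$ pointwise, so it is central in the stabiliser of $\ell$ in $PGU(3,q)$. It therefore commutes with an element of $S$ interchanging $x$ and $y$, and \eqref{mu} gives $\mu=\mu^{-1}$. For $Sz(q)$ and $Ree(q)$, write $\phi t_x=g\phi a$ with $g\in G$ and $a\in A_{xy}$. By \eqref{mu}, $a$ inverts $\mu$. But $a$ induces an automorphism of odd order on $\F_q^*$, so again $\mu=\mu^{-1}$.

Thus $q$ is odd, $S$ is $PSU(3,q)$ or $Ree(q)$, and $k=q^3+1$. The element $\mu$ is the unique involution of $S_{xy}$, and its set $\ell$ of fixed points has size $q+1$. Let $\mathcal G$ be the group of permutations of the frames generated by $A$ and the $t_z$. In $\mathcal G$ we have
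\begin{equation}\label{cliff}
(t_zt_{z'})^2=\mu,\qquad \mu t_z=t_z\mu\qquad\text{for distinct }z,z'\in\ell .
\end{equation}
Form the graph on the cosets $\gamma A$, $\gamma\in\mathcal G$, in which $\gamma A$ is adjacent to each $\gamma t_zA$. It covers $\Gamma$, contains quadrangles, and is $2$-arc-transitive. So $|\mathcal G|\leq2^k|A|\leq2^{2k}$ by Lemma \ref{basic}(1).

Let $N$ be maximal among the normal subgroups of $\mathcal G$ not containing $S$. Then $\mathcal G/N$ has a unique minimal normal subgroup $T^i$, and this subgroup contains the image of $S$. So $T$ is a non-abelian simple group containing a copy of $S$, and $\mathcal G/N\leq\Aut(T)\wr S_i$.

As $k$ is large, $T$ is not sporadic. If $T$ were alternating it would have order at least $k!/2>2^{2k}$. So $T$ is of Lie type. By Lemma \ref{rep}, $S$ has a faithful projective representation of degree $O(q^{3/2})$ in the characteristic of $T$. In characteristic different from $p$ every such degree is at least $q(q-1)$, by \cite{LS}. Hence $T$ has characteristic $p$.

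By Lemma \ref{rep} again, $\mathcal G/N$ has a faithful representation of degree $O(k^2)=O(q^6)$ in the odd characteristic $p$. The $(-1)$-eigenspace of $\mu$ is non-zero. By \eqref{cliff}, the $t_z$ with $z\in\ell$ act on it as $q+1$ pairwise anticommuting involutions. So it is a module for a Clifford algebra, and has dimension at least $2^{(q+1)/2}$. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
By Lemma \ref{unfaithful} we may assume that $K_u=1$. If $c>6$, then (1) holds by Proposition \ref{known}(3) and Lemma \ref{basic}(3). Otherwise $c=2$ and the $t_x$ commute, by Lemmas \ref{rect} and \ref{rankone}. Then $\Gamma=\Gamma(C)$ by Lemma \ref{flat}. Since $\Gamma$ has valency $k$, no triangles and $c=2$, the code $C$ has no non-zero word of weight less than $5$. \qed

\section{Proof of Theorem \ref{thm2}}

Throughout this section $\Gamma$ is also $(G,3)$-geodesic-transitive. By Lemma \ref{basic} we may assume that $\Gamma$ is not bipartite of diameter $3$, and hence that $c\leq k/2$.

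\subsection{Almost simple local action}

\begin{lemma}\label{as}
If $L$ is almost simple, then $\Gamma$ is in line $5$, $8$ or $10$ of Table \ref{tab}.
\end{lemma}

\begin{proof}
We may assume that $\Gamma=\Gamma(C)$ as in Theorem \ref{thm1}(3). The code $C$ has no word of weight $2$, so by transitivity it contains no word $\one+e_x$. If $S=A_k$, it follows at once that $C\leq\langle\one\rangle$, as in line 8. So let $S\neq A_k$.

Suppose that $C$ has no word of weight $5$. Then $L$ is $3$-transitive, so $S=PSL(2,q)$. If $\dim C\geq2$, the words vanishing at $x$ form a non-zero $L_x$-submodule $C'$ of $\F_2U$. If $q$ is even, then $C'$ contains the $U$-fixed vector $\one+e_x$. If $q$ is odd, then $L_x$ is transitive on the non-trivial characters of $U$, so $C'$ contains $\one+e_x$ or all the even words of $\F_2U$. None of this is possible. Hence $C\leq\langle\one\rangle$.

Now let $\xi\in C$ have weight $5$. If $S$ has rank one and $x$ lies outside the support of $\xi$, then the $U$-images of $\xi$ sum to $\one+e_x$. So $S$ does not have rank one.

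Three points lie in at most one word of weight $5$. Hence the setwise stabiliser of three points of $\xi$ preserves the remaining pair. In $Sp(2m,2)$, the pointwise stabiliser of three points fixes at most one further point, and by Witt's theorem its other orbits are long. So $S=PSL(n,q)$ with $n\geq3$.

The stabiliser of a triangle has long orbits outside the plane of the triangle. If $n\geq4$, its orbits on the rest of that plane have lengths $3(q-1)$ and $(q-1)^2$. If $n=3$, then $q$ is large and these orbits are long too. So no pair is preserved, and $\xi$ lies in a line $\ell$. If $q>4$, take $z\in\ell$ outside $\xi$, and sum over a group of elations regular on $\ell\setminus\{z\}$. This gives $\one_\ell+e_z\in C$, and hence a word of weight $2$. Thus $q=4$ and $C\geq\mathcal L_n$. By Subsection \ref{examples}, $C$ is $\mathcal L_n$ or $\mathcal H_n$.
\end{proof}

\subsection{Affine local action: general lemmas}

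From now on $L=V:L_0$ is affine, and groups act on the right. We identify $\Gamma(u)$ with $V$ in such a way that $v=0$. If $L_0\leq\Gamma L(1,k)$, then \emph{scalars} means elements of $\F_k^*$.

\begin{lemma}\label{kernel}
The group $K_v$ acts faithfully on $V$ by scalars. The group $V_u:=O_p(G_u)$ is regular on $\Gamma(u)$, and $O_p(G_{uv})=1$. If $L_0\leq\Gamma L(1,k)$, then $b\leq d\min\{c,\sqrt k\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{known}(1), $K_v$ is isomorphic to its image $\bar K\unlhd L_0$. This group preserves $B$, so it is intransitive on $V\setminus\{0\}$. If $L_0$ is insoluble, then $\bar K$ does not contain the quasisimple normal subgroup of $L_0$. So it centralises that subgroup, and consists of scalars.

Let $L_0\leq\Gamma L(1,k)$, and put $M=\bar K\cap\F_k^*$ and $F=\F_p(M)$. The set $B$ is invariant under the homotheties with centre in $B$ and ratio in $M$. If $M\neq1$, it follows that the translations preserving $B$ form a non-zero $F$-subspace, so $F\neq\F_k$. In any case $|M|<\sqrt k$.

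Suppose that $\bar K\neq M$. Then some element of $\bar K$ has field automorphism $\lambda\mapsto\lambda^r$, where $\F_r$ is a proper subfield. So $M$ contains $M_1=\{\lambda^{r-1}:\lambda\in L_0\cap\F_k^*\}$, a group of order at least $(k-1)/(d(r-1))$. This forces $r=\sqrt k=|F|$. But then $|M_1|$ divides both $r+1$ and $r-1$, a contradiction. So $\bar K=M$. This group is semiregular on $B\setminus\{0\}$, and hence $b\leq|Q|\leq d|M|\leq d\min\{c,\sqrt k\}$.

In all cases $K_u$ is a cyclic $p'$-group, so it is centralised by $G_u'$. Since $V\leq L'$, the preimage of $V$ in $G_u$ is $K_u\times V_u$. Finally $O_p(L_0)=1$, so $O_p(G_{uv})=1$.
\end{proof}

We also identify $V_u$ with $V$. The group $G_u$ is transitive on the non-trivial characters of $V_u$. So if $V_u$ acts non-trivially on a $G_u$-module in characteristic different from $p$, that module has dimension at least $k-1$. Likewise $V_u$ acts trivially on every $G_u$-set with fewer than $k$ points.

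\begin{lemma}\label{smallb}
If $b\leq k^{2/3}$, then $b^2>ck/2$. Consequently $L_0\not\leq\Gamma L(1,k)$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and Lemma \ref{kernel}. Suppose that $b\leq k^{2/3}$ and $b^2\leq ck/2$. Then $a_2=k-b-c>0$, so $\Gamma$ is not bipartite.

Let $N(u)$ be the ball of radius $2$ about $u$. For an edge $\{u,v\}$ we have $|N(v)\setminus N(u)|=(k-1)b/c$. So $|N(x)\setminus N(u)|\leq3kb/c$ for $x\in\Gamma_3(u)$. On the other hand, at least $(k-c_3)(k-c_3-1)$ of the $2$-arcs starting at $x$ avoid $N(u)$, and at most $c$ of them have a given end. Hence $(k-c_3)(k-c_3-1)\leq3kb$, and $c_3=(1-o(1))k$.

A graph of diameter at least $5$ has $c_3\leq b$, so $\Gamma$ has diameter at most $4$. Every vertex of $\Gamma_4(u)$ has at least $c_3$ neighbours in $\Gamma_3(u)$. Therefore $k_4\leq k_3=k_2b/c_3=o(k_2)$, and $|V(\Gamma)|\leq k^2$.

\medskip\noindent\textit{Case 1. $G$ imprimitive.}
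Let $\Delta$ be a non-trivial block containing $u$. As $\Gamma$ is connected and not bipartite, distinct vertices of $\Delta$ are at distance at least $3$. Suppose that $\Delta$ meets $\Gamma_3(u)$. Then it contains $\Gamma_3(u)$. No vertex has two neighbours in $\Delta$, so $\Gamma_4(u)$ is empty. Thus $\Gamma$ is antipodal and distance-transitive of diameter $3$, contrary to Proposition \ref{known}(5).

Hence $\Delta\subseteq\{u\}\cup\Gamma_4(u)$. The diameter is $4$, so $c\leq b$. Counting edges between $\Delta$ and $\Gamma_3(u)$ gives $|\Delta|-1\leq k_3/c_3=(1+o(1))b/c$. Therefore
\begin{equation}\label{block}
|\Delta|(b+c)\leq(1+o(1))(b^2/c+2b+c)\leq(\tfrac12+o(1))k .
\end{equation}

Let $\Delta_i$ be the set of vertices at distance $i$ from $\Delta$. Then $\Delta_1$ and $\Delta_2$ are $G_\Delta$-orbits. We have $\Gamma_2(u)\subseteq\Delta_2$ and, by transitivity, $\Gamma_3(u)\subseteq\Delta_1$. So a vertex of $\Delta_1$ has one neighbour in $\Delta$ and $k-1$ in $\Delta_2$. A vertex of $\Delta_2$ has $b+c$ neighbours in $\Delta_1$ and the rest in $\Delta_2$. Thus $V(\Gamma)=\Delta\cup\Delta_1\cup\Delta_2$, and the number of blocks other than $\Delta$ is $k+k(k-1)/(b+c)$.

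If some block met both $\Delta_1$ and $\Delta_2$, then every block other than $\Delta$ would meet $\Delta_1$. Since $|\Delta_1|=k|\Delta|$, this contradicts \eqref{block}. So $\Delta_1$ is a union of $k$ blocks. The quotient graph is then a $2$-arc-transitive strongly regular graph of valency $k$, in which non-adjacent vertices have $b+c<k$ common neighbours. This contradicts Proposition \ref{known}(4).

\medskip\noindent\textit{Case 2. $G$ primitive.}
By \cite[Theorem A]{Pr}, a primitive group with a $2$-transitive subconstituent is almost simple or has a regular normal subgroup $N$. In the second case $N$ has no proper non-trivial $G_u$-invariant subgroup. So $C_N(V_u)=1$, and $p$ does not divide $|N|$. By coprime action, $N$ has a unique $V_u$-invariant Sylow subgroup for each prime. Hence $N$ is elementary abelian, and $|N|\geq2^{k-1}>k^2$, a contradiction.

So $G$ has a simple socle $T$, and $|G|\leq k^2|G_u|\leq k^{O(\log k)}$. If $T$ were alternating, its degree would be at least $k$, which is too large. By Lemma \ref{rep} and the remark preceding the present lemma, $T$ is of Lie type in characteristic $p$.

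The group $T_u\neq1$ is transitive on $\Gamma(u)$, so it contains $V_u$. As $G_u$ is maximal, the Borel--Tits theorem shows that $T_u$ is a parabolic subgroup, and its unipotent radical is $V_u$. Now $V_u\cap T_v=1$, so $T_v$ is opposite to $T_u$. The radical is transitive on the opposite parabolic subgroups, so adjacency in $\Gamma$ is opposition. But any two chambers of a thick spherical building have a common opposite \cite[3.30]{Tits}. Thus $\Gamma$ contains a triangle, a contradiction.
\end{proof}

\begin{lemma}\label{classtwo}
The group $E=\langle V_u,V_v\rangle$ is not abelian. If $W=[V_u,V_v]$ is central in $E$, then $\Gamma\cong\Gamma(\beta)$, where $\beta:V_u\times V_v\to W$ is the commutator map.
\end{lemma}

\begin{proof}
If $E$ were abelian, then $V_u$ would fix $w$, and $c=k$. Suppose that $W$ is central. Then $E$ is an edge-transitive $p$-group normalised by $G_{uv}$. So $E_{uv}\leq O_p(G_{uv})=1$, and $E_u=V_u$, $E_v=V_v$. The normal closure of a proper subgroup of a $p$-group is proper, so $V_u$ and $V_v$ are not conjugate in $E$. Hence $\Gamma$ is the bipartite graph on the cosets of $V_u$ and $V_v$ in $E$, two cosets being adjacent when they meet.

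The subgroups $V_u\cap V_vW$ and $V_v\cap V_uW$ are $G_{uv}$-invariant. They are trivial, since $E$ is not abelian. So each element of $E$ is uniquely $xya$ with $x\in V_u$, $y\in V_v$, $a\in W$. The cosets $V_uya$ and $V_vxa'$ meet exactly when $a'=[x,y]a$. This gives the isomorphism.
\end{proof}

\subsection{The shape of a trace}

By Lemma \ref{smallb}, $L_0$ has a normal subgroup $SL(n,q)$, $Sp(n,q)$ or $G_2(q)$. These groups have trivial Schur multiplier, as $k$ is large. So the last term $X$ of the derived series of $G_{uv}$ acts faithfully as this group on both $V_u$ and $V_v$. The two modules differ by an automorphism of $X$.

Write $w=u^y$ with $y\in V_v$, and put $Y=X\cap Q=C_X(y)$. Table \ref{flags} lists the possible actions of $Y$ on $V=V_u$. In type I the $\F_pX$-modules $V_u$ and $V_v$ are isomorphic, and $Y$ is the stabiliser of a non-zero vector $x$. Types II and III come from graph automorphisms. Throughout, $H$ is a hyperplane and $\langle x\rangle$ is the $\F_q$-span of $x$.

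\begin{table}[h]
\caption{The flag of $V$ preserved by $Y$}\label{flags}
\begin{tabular}{llll}
\hline
Type & $X$ & Flag & \\
\hline\hline
I & $SL(n,q)$, $n\geq3$ & $\langle x\rangle<V$ & \\
I & $Sp(n,q)$, $n\geq2$ & $\langle x\rangle\leq H<V$ & $H=x^\perp$\\
I & $G_2(q)$ & $\langle x\rangle<I<H<V$ & $H=x^\perp$, $\dim I=3$\\
II & $SL(n,q)$, $n\geq3$ & $0<H<V$ & \\
III & $Sp(4,q)$, $q$ even & $0<I<V$ & $I=I^\perp$\\
\hline
\end{tabular}
\end{table}

In each case $N_X(Y)$ is a maximal parabolic subgroup, and $Y$ is generated by its Sylow $p$-subgroups. The group $Y$ fixes the first term of the flag pointwise. Its other orbits are the differences of consecutive terms, except that $V\setminus H$ splits into cosets of $H$. So a $Y$-invariant subgroup of $V$ lies in $\langle x\rangle$, is a term of the flag, or contains $H$. Since $Q$ normalises $Y$, it preserves the flag.

\begin{lemma}\label{shape}
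Let $D=P\cap V_u$. Then $|D|$ is the $p$-part of $c$, and one of the following holds.
\begin{itemize}
\item[(a)] $B$ is a union of cosets of $H$.
\item[(b)] $B=D$ is $\langle x\rangle$ or $I$, and $n\geq3$.
\item[(c)] The type is {\rm I}, and $B$ is a proper subset of $\langle x\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Bars denote images in $L$. Let $R\leq L_0$ be the group of linear parts of $\bar P$. Then $c=|\bar P:\bar Q|=|D|\,|R:\bar Q|$. The last factor is prime to $p$, because $|L_0:\bar Q|$ divides $k-1$.

Suppose that $R\geq X$. Then $D=0$, and $\bar P$ has a normal subgroup mapping isomorphically onto $X$. The corresponding cocycle vanishes on $Y$, which contains a Sylow $p$-subgroup of $X$. So this subgroup fixes a point of $V$ and is transitive on the rest. Then $c$ is $1$ or $k-1$, which is false.

Hence $R\cap X\leq N_X(Y)$, so that $Y\unlhd R$ and $DY\unlhd\bar P$. The orbit of $0$ under $DY$ is $D$, so all its orbits on $B$ are cosets of $D$. That is, $B/D\subseteq C_{V/D}(Y)$. The conclusion now follows from the orbits and invariant subgroups of $Y$ listed above.
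\end{proof}

\subsection{The three cases}

\begin{lemma}\label{casea}
In case {\rm(a)}, $\Gamma$ is in line $6$ of Table \ref{tab}.
\end{lemma}

\begin{proof}
\textit{Step 1. $a_2=0$.} Each trace is a union of cosets of a unique hyperplane, its \emph{direction}. Traces with different directions meet. Exactly $q-1$ of the $k-1$ traces through a point have a given direction. Suppose that $z\in\Gamma(u)\cap\Gamma_2(w)$. The $c$ common neighbours of $z$ and $w$ have traces that contain $z$ and miss $B$. So $c\leq q-1$, which is false.

\textit{Step 2. $B$ is a hyperplane over $\F_q$ or a subfield.} The group $P$ induces a subgroup of $A\Gamma L(1,q)$ on $V/H$, transitive on $B'=B/H$. By Step 1, the stabiliser of $0$ is transitive on the complement of $B'$. Let $M$ be the group of scalars in this stabiliser. Then $q/2\leq q-|B'|\leq f|M|$.

Suppose that $|B'|>1$. If $M=1$, then $q=4$ and $|B'|=2$. Otherwise $B'$ is invariant under homotheties with ratios in $M$ centred at each of its points, so it is a subspace over $F=\F_p(M)$. Then $q(1-1/|F|)\leq f(|F|-1)$, that is, $q\leq f|F|$. As $2<|F|<q$, this forces $q=16$ and $|F|=|B'|=4$. This proves the claim.

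We now let $\F_q$ denote the field over which $B$ is a hyperplane. Thus $c=k/q$, and the traces are affine hyperplanes.

Since $a_2=0$, the standard double cover of a non-bipartite $\Gamma$ would satisfy the same hypotheses, and would have diameter at least $5$. We show next that in the bipartite case the diameter is $4$. So we may assume that $\Gamma$ is bipartite.

\textit{Step 3. $\Gamma$ is an antipodal $q$-fold cover of $\K_{k,k}$.} Let $z\in\Gamma_3(u)$, and consider the traces of its $c_3$ neighbours in $\Gamma_2(u)$. They are distinct: if $B(u,w_1)=B(u,w_2)$, then this set equals $B(w_1,w_2)$, which contains $z$. A point lying in one of these hyperplanes lies in exactly $c$ of them. Two non-parallel ones share $c/q$ points. So each of them meets exactly $q(c-1)=k-q$ of the others.

Hence each parallel class that occurs has $m=c_3-k+q\leq q$ members. There are at most $(k-1)/(q-1)$ classes, so $(k-q+m)(q-1)\leq m(k-1)$. This gives $m\geq q-1$, and so $c_3\geq k-1$. The diameter is not $3$, so $c_3=k-1$ and $b_3=1$.

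It follows that $G_u$ is transitive on $\Gamma_4(u)$, and $k_4c_4=k_3=k(q-1)$. Since $c_4\geq k-1$, we get $c_4=k$ and $k_4=q-1$. So the diameter is $4$. As $b_3=1$, two vertices of $\Gamma_4(u)$ have no common neighbour, and the claim follows.

\textit{Step 4. Identification.} The orbits of $V_u$ on the other $k-1$ antipodal classes in the half of $u$ all have the same length, a power of $p$. So $V_u$ fixes all classes in its own half, and so does $V_v$. Hence $[V_u,V_v]$ lies in the kernel $N$ of $G$ on the classes. This kernel is semiregular, so $|N|\leq q<k$. Therefore $V_u$ and $V_v$ centralise $N$, and Lemma \ref{classtwo} applies.

Let $0\neq y\in V_v$. As $N$ is semiregular, the kernel of $\beta(\cdot,y)$ is the stabiliser of $u^y$ in $V_u$. By Lemma \ref{shape} it is a hyperplane $H_y$. So $\beta(\cdot,y)$ induces an isomorphism $\beta_y:V/H_y\to N$, which makes $N$ an $\F_q$-space. Suppose that $H_y\neq H_{y'}$. In $V/H_y\oplus V/H_{y'}$, the image of the $\F_q$-subspace $H_{y+y'}$ is the graph of $-\beta_{y'}^{-1}\circ\beta_y$. So this map is $\F_q$-linear. Hence all $y$ give the same $\F_q$-structure on $N$. Now $y\mapsto\beta(\cdot,y)$ is an additive bijection from $V_v$ to the dual of $V$, and $\beta$ is the dot product.
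\end{proof}

\begin{lemma}\label{caseb}
In case {\rm(b)}, $\Gamma$ is in line $7$, $8$ or $9$ of Table \ref{tab}.
\end{lemma}

\begin{proof}
\textit{Case 1. Type {\rm I}, $X=Sp(n,q)$ with $n\geq4$.} Here $B=\langle x\rangle$. The traces are the affine lines, each occurring $q-1$ times. Since $Q$ preserves $H$, it is intransitive on $V\setminus B$. So there is a vertex $z\in\Gamma(u)\cap\Gamma_2(w)$. The traces of the $q$ common neighbours of $z$ and $w$ are lines through $z$ missing $B$, and $Y_z$ permutes them. Now $Y_z$ is the pointwise stabiliser in $X$ of $\langle x,z\rangle$. Its orbits on the $1$-spaces outside this plane have length at least $q+1$. So all $q$ traces lie in the plane, and they equal $z+\langle x\rangle$. This is a contradiction.

\medskip\noindent\textit{Case 2. Type {\rm I}, $X=SL(n,q)$ or $G_2(q)$.} In these cases $C_{L_0}(Y)$ consists of scalars. Let $a\mapsto a'$ be an $X$-isomorphism $V_u\to V_v$, so that $C_{V_v}(Y)=\langle x\rangle'$. Every non-zero $y_1\in\langle x\rangle'$ has stabiliser $Y$. So Lemma \ref{shape} shows that $\langle x\rangle$ fixes $u^{y_1}$ for all such $y_1$.

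Hence $\langle x\rangle^{y_1}$ is a $p$-subgroup of $G_u$ centralising $Y$, and so it lies in $C_{V_u}(Y)=\langle x\rangle$. Thus the $p$-group $\langle x\rangle'$ normalises $\langle x\rangle$. Its centraliser in $\langle x\rangle$ is non-zero and $N_X(Y)$-invariant, so it is the whole of $\langle x\rangle$. Conjugating by $X$, we obtain
\begin{equation}\label{weak}
[a,(\lambda a)']=1\qquad\text{for all }a\in V_u,\ \lambda\in\F_q .
\end{equation}

Suppose that $q>2$. We use an identity of Sidki \cite{Sidki}, and recall its proof. Let $g,h,l\in V_u$, written multiplicatively. Expanding $[g,g'h']=[g,h'g']$ and $[gh,h']=[hg,h']$ shows that $[g,h']$ commutes with $g'$ and $h$. Expanding $[gh,g'h']=1$ then gives $[g,h']=[g',h]$. Finally, expanding $[gl,h']=[g'l',h]$ gives $[g,h']^l=[g,h']^{l'}$.

Take $\lambda\neq0,1$. By \eqref{weak}, the same argument applies to the isomorphism $a\mapsto(\lambda a)'$. So $l$, $l'$ and $(\lambda l)'$ all act in the same way on $W=[V_u,V_v]$. Hence $((\lambda-1)l)'$ acts trivially for every $l$, and $W$ is central in $\langle V_u,V_v\rangle$. By Lemma \ref{classtwo}, $\Gamma=\Gamma(\beta)$ is bipartite. So $Q$ is transitive on $V\setminus B$. This excludes $G_2(q)$, where $Q$ preserves $H$.

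Identify $V_v$ with $V$. By \eqref{weak}, $\beta$ is alternating and $\beta(g,\lambda h)=-\beta(h,\lambda g)=\beta(\lambda g,h)$ for all $\lambda\in\F_q$. So $W$ is a non-zero quotient of the irreducible $\F_pX$-module $\Lambda^2\F_q^n$, and $\Gamma$ is in line 7.

Now let $q=2$. Then $G_{uv}=X=SL(n,2)$ and $c=2$. As $V_u\cong V_v$, an element interchanging $u$ and $v$ induces an inner automorphism of $X$. So there is a unique such element $t_v$ centralising $X$, and $t_v^2=1$. Define $t_z$ in the same way for each $z\in\Gamma(u)$. The component containing $u$ of the fixed subgraph of $Y$ is the quadrangle $(u,v,w,x)$, and $t_v,t_x$ act on it as reflections. Hence $(t_vt_x)^2\in Z(Y)=1$.

So the $t_z$ generate a transitive elementary abelian normal subgroup of $G$, and $\Gamma=\Gamma(C)$ for an $AGL(n,2)$-invariant code $C$. Such a code is zero or a Reed--Muller code. Indeed, the quotients $RM(r,n)/RM(r-1,n)$ are irreducible, and a polynomial of degree $r\geq1$ has a difference of degree $r-1$. As $c=2$, the graph is in line 8 or 9.

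\medskip\noindent\textit{Case 3. Type {\rm III}.} Here $D=I$, and $D^y=P\cap V_w$ is normal in $P$. Since $D^y=[D^y,Y]$, its image in $L_0$ lies in $O_2(Y)$. That image is a quotient of the irreducible $Y$-module $I$. But $O_2(Y)$ is the module of symmetric $2\times2$ matrices for $SL(2,q)$, and for even $q>2$ its minimal submodules are trivial. So $D^y\leq V_u$, and $D^y=D$. As $y$ is a $2$-element commuting with $Y$, it centralises $D$.

The $1$-spaces of $V_u$ and $V_v$ are the points and lines of the generalised quadrangle of $X$. For a non-zero vector $z$ of either module, let $I_z$ be the $2$-space of vectors in the other module incident with $z$. We have shown that incident vectors commute.

Let $a\in V_u\setminus I_y$. Then $[a,y]$ is centralised by $I_y$. It is unchanged when $a$ moves within $a+I_y$, or when $y$ moves within $y+I_a$. So it is centralised by $O_2(C_X(y))$ and $O_2(C_X(a))$. These are the radicals belonging to a non-incident point and line. Together they contain the root groups of a pair of simple roots and of their negatives, so they generate $X$.

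As $X$ is transitive on the non-incident pairs $(a,y)$, the commutator $\gamma=[a,y]$ is the same for all of them. Hence $V_u$ centralises $\gamma$. Choosing $a_1,a_2$ with $a_1,a_2,a_1+a_2\notin I_y$ gives $\gamma=\gamma^2$. So $\langle V_u,V_v\rangle$ is abelian, contrary to Lemma \ref{classtwo}.
\end{proof}

\begin{lemma}\label{casec}
Case {\rm(c)} does not occur.
\end{lemma}

\begin{proof}
Suppose that the $Q$-orbit $\Gamma(u)\cap\Gamma_3(w)$ meets $\langle x\rangle$. Then $b\leq q\leq\sqrt k$, contrary to Lemma \ref{smallb}. So every point of $\langle x\rangle\setminus B$ is at distance $2$ from $w$.

Let $\Lambda$ be the component containing $u$ of the fixed subgraph of $Y$. The group $Y$ is the pointwise stabiliser of an affine line of $\Gamma(u)$ in the normal subgroup $V_uX$ of $G_u$. As the type is I, this description passes along each edge of $\Lambda$. So $\Lambda$ has valency $q$, and its stabiliser induces at least $AGL(1,q)$ on each of its neighbourhoods.

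At each vertex of $\Lambda$, the non-trivial orbits of $Y$ on the neighbours have length at least $q>c$. So if two vertices of $\Lambda$ are at distance $2$ in $\Gamma$, all their common neighbours lie in $\Lambda$. By the first paragraph, $\Lambda$ has diameter $2$ and contains a pentagon. It is therefore a $2$-arc-transitive strongly regular graph of girth $4$, and is not complete bipartite. By Proposition \ref{known}(4), $q$ is $5$ or $16$. The group $M_{22}.2$ has no element of order $15$. So $q=5$, $c=2$, and $\Lambda$ is the folded $5$-cube.

The quadrangles on the edge $\{u,v\}$ define a bijection $\tau_{uv}:\Gamma(u)\to\Gamma(v)$ with $v\mapsto u$. It commutes with $X$, so it is a scalar multiple of a module isomorphism $V_u\to V_v$. We may therefore define the $t_z$ and holonomy as in Section 3, taking as frames the affine isomorphisms from $\Omega=\F_5^n$ onto neighbourhoods.

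The holonomy $\mu$ of a quadrangle $(z,z',z,z')$ is an affine map that fixes $z,z'$ and centralises the corresponding conjugate of $Y$. If $X=SL(n,5)$ with $n\geq3$, then $\mu=1$. If $X=Sp(n,5)$, then $\mu$ is trivial or a transvection. It then commutes with the point reflection interchanging $z$ and $z'$, which lies in the local action. As in \eqref{mu} this gives $\mu=\mu^{-1}$, so again $\mu=1$. Thus the $t_z$ commute, and the end of a walk from a given frame depends only on the image of its word in $\F_2^\Omega$.

In the folded $5$-cube, a walk using each of the five directions once is closed. So a word listing the points of an affine line is closed from every frame. Hence the end of a walk is unchanged if we add lines to its word. The six lines through a point $z$ of an affine plane $\Pi$ sum to $\one_\Pi+e_z$. So $e_z+e_{z'}$ is a sum of lines for $z,z'\in\Pi$. Then two distinct neighbours of a vertex coincide, which is absurd.
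\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
The graphs in Table \ref{tab} are $3$-geodesic-transitive by Subsection \ref{examples}. Conversely, let $\Gamma$ be $3$-geodesic-transitive of girth $4$ and large valency. If $\Gamma$ is bipartite of diameter $3$, then it is in the table by Lemma \ref{basic}(3). Otherwise it is in the table by Lemma \ref{as} if $L$ is almost simple, and by Lemmas \ref{smallb} and \ref{shape}--\ref{casec} if $L$ is affine. Finally, by Lemma \ref{basic}(1), there are only finitely many connected $2$-arc-transitive graphs of girth $4$ and valency less than $k_0$. \qed

\begin{thebibliography}{99}

\bibitem{BDFP}
J. Bamberg, A. Devillers, J. B. Fawcett and C. E. Praeger, Locally triangular graphs and rectagraphs with symmetry, {\it J. Combin. Theory Ser. A} {\bf 133} (2015), 1--28.

\bibitem{BS}
M. Bardoe and P. Sin, The permutation modules for $GL(n+1,\F_q)$ acting on $\mathbb P^n(\F_q)$ and $\F_q^{n+1}$, {\it J. London Math. Soc.} (2) {\bf 61} (2000), 58--80.

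\bibitem{BP}
B. Baumeister and A. Pasini, On flat flag-transitive $c.c^*$-geometries, {\it J. Algebraic Combin.} {\bf 6} (1997), 5--26.

\bibitem{BCN}
A. E. Brouwer, A. M. Cohen and A. Neumaier, {\it Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{Cam}
P. J. Cameron, {\it Permutation Groups}, Cambridge University Press, Cambridge, 1999.

\bibitem{CP82}
P. J. Cameron and C. E. Praeger, Graphs and permutation groups with projective subconstituents, {\it J. London Math. Soc.} (2) {\bf 25} (1982), 62--74.

\bibitem{CP83}
P. J. Cameron and C. E. Praeger, On 2-arc transitive graphs of girth 4, {\it J. Combin. Theory Ser. B} {\bf 35} (1983), 1--11.

\bibitem{GLP}
C. D. Godsil, R. A. Liebler and C. E. Praeger, Antipodal distance transitive covers of complete graphs, {\it European J. Combin.} {\bf 19} (1998), 455--478.

\bibitem{Hua}
P. C. Hua, Geodesic-transitive graphs with large diameter, arXiv:2603.04935.

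\bibitem{Huang}
J.-J. Huang, Finite $s$-geodesic transitive graphs under certain girths, arXiv:2506.05803.

\bibitem{Hup}
B. Huppert, {\it Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Iv}
A. A. Ivanov, {\it Geometry of Sporadic Groups I}, Cambridge University Press, Cambridge, 1999.

\bibitem{Jin15}
W. Jin, Finite 3-geodesic transitive but not 3-arc transitive graphs, {\it Bull. Aust. Math. Soc.} {\bf 91} (2015), 183--190.

\bibitem{Jin18}
W. Jin, The pentavalent three-geodesic-transitive graphs, {\it Discrete Math.} {\bf 341} (2018), 1344--1349.

\bibitem{JP}
W. Jin and C. E. Praeger, Finite 2-arc-transitive strongly regular graphs and 3-geodesic-transitive graphs, arXiv:1904.01204.

\bibitem{Kantor}
W. M. Kantor, Classification of 2-transitive symmetric designs, {\it Graphs Combin.} {\bf 1} (1985), 165--166.

\bibitem{LS}
V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32} (1974), 418--443.

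\bibitem{Pr}
C. E. Praeger, Primitive permutation groups with a doubly transitive subconstituent, {\it J. Austral. Math. Soc. Ser. A} {\bf 45} (1988), 66--77.

\bibitem{Sidki}
S. Sidki, On weak permutability between groups, {\it J. Algebra} {\bf 63} (1980), 186--225.

\bibitem{Tits}
J. Tits, {\it Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, Berlin, 1974.

\bibitem{Weiss}
R. Weiss, $s$-transitive graphs, in: {\it Algebraic Methods in Graph Theory (Szeged, 1978)}, Colloq. Math. Soc. J\'anos Bolyai 25, North-Holland, Amsterdam, 1981, 827--847.

\end{thebibliography}
\end{document}
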